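\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{A short proof of German's inequalities \\ for intermediate Diophantine exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the three theorems by which O.~German split the transference inequalities for a real matrix into inequalities between intermediate exponents. It rests on Minkowski's second theorem and on the fact that two explicit boxes contain no nonzero integer points.
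\end{abstract}

\section{Introduction}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, and let $d=m+n\geq3$. We write the points of $\R^d$ as $\vec z=(\vec x,\vec y)$ with $\vec x\in\R^m$, $\vec y\in\R^n$, and look for integer points which nearly satisfy
\begin{equation} \label{eq:system}
  \Theta\vec x=\vec y.
\end{equation}
Throughout, $|\cdot|$ is the sup-norm.

\begin{definition} \label{def:classical}
  Consider the inequalities
  \begin{equation} \label{eq:classical}
    |\vec x|\leq t,\qquad|\Theta\vec x-\vec y|\leq t^{-\gamma}
  \end{equation}
  in the unknown $\vec z\in\Z^d\setminus\{\vec 0\}$. The \emph{regular exponent} $\beta_1$ is the supremum of those $\gamma$ for which they are soluble for some arbitrarily large $t$. Requiring solubility for all large $t$ gives the \emph{uniform exponent} $\alpha_1$.
\end{definition}

O.~German \cite{german} placed a chain of intermediate exponents between the exponents of $\Theta$ and those of its transpose $\tr\Theta$, and proved three theorems about this chain. Together they imply the transference inequalities of Khintchine, Dyson and Bugeaud--Laurent, as well as his own. Our purpose is to prove all three theorems, under the original hypotheses, in a simpler way. The main point is that the uniform exponent yields a monomial inequality between the first two successive minima at \emph{every} value of the parameter. The theorem on uniform exponents then amounts to multiplying a power of this inequality by a power of Minkowski's.

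Sections \ref{sec:exponents}--\ref{sec:results} contain the definitions, the background, the statements and a comparison with earlier proofs. In Sections \ref{sec:minima}--\ref{sec:restated} we express everything through successive minima. The inequalities themselves are proved in Section \ref{sec:proof}. Apart from linear algebra, the only result used without proof is Minkowski's second theorem.

\section{Intermediate exponents} \label{sec:exponents}

Let $\vec e_1,\ldots,\vec e_d$ be the standard basis of $\R^d$. For $i\leq m$ let $\pmb\ell_i$ be the solution of \eqref{eq:system} whose first $m$ coordinates are those of $\vec e_i$. For $I\subseteq\{1,\ldots,d\}$ and $\sigma\subseteq\{1,\ldots,m\}$ put
\[ \vec E_I=\bigwedge_{i\in I}\vec e_i,\qquad\vec L_\sigma=\bigwedge_{i\in\sigma}\pmb\ell_i, \]
with the factors in increasing order and empty products equal to $1$. The sup-norm of a multivector refers to the basis $(\vec E_I)$.

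\begin{definition}[\cite{german}] \label{def:intermediate}
  Let $1\leq p\leq d-1$ and $k_0=\max(0,m-p)$. The \emph{$p$-th regular} and \emph{uniform exponents} $\gb_p$ and $\ga_p$ are obtained by replacing \eqref{eq:classical} in Definition \ref{def:classical} with the inequalities
  \begin{equation} \label{eq:intermediate}
    |\vec L_\sigma\wedge\vec Z|\leq t^{1-(\#\sigma-k_0)(1+\gamma)}\quad\text{ for all }\sigma\subseteq\{1,\ldots,m\}
  \end{equation}
  in the unknown $\vec Z\in\wedge^p(\Z^d)\setminus\{\vec 0\}$.
\end{definition}

These are the exponents ``of the second type'' of \cite{german}. For $m=1$ they were introduced by M.~Laurent \cite{laurent}, who built on work of W.~Schmidt \cite{schmidt}. We check in Section \ref{sec:dictionary} that $\gb_1=\beta_1$ and $\ga_1=\alpha_1$. Quantities attached to $\tr\Theta$ will carry an asterisk.

\section{Known transference inequalities} \label{sec:known}

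\subsection{Regular exponents}

F.~Dyson \cite{dyson} extended A.~Khintchine's transference principle \cite{khintchine} to all $m$, $n$ in the form
\begin{equation} \label{eq:dyson}
  \gb_1^\ast\geq\frac{n\gb_1+n-1}{(m-1)\gb_1+m}\,.
\end{equation}
Refinements involving the uniform exponent were found by Y.~Bugeaud and Laurent \cite{bugeaud_laurent} for $\min(m,n)=1$, and by German \cite{german_transference} in general. Unless the lattice of integer solutions of \eqref{eq:system} has rank one, they read
\begin{equation} \label{eq:mixed}
  \begin{aligned}
    \gb_1^\ast & \geq\frac{(n-1)(1+\gb_1)-(1-\ga_1)}{(m-1)(1+\gb_1)+(1-\ga_1)}\,, \\
    \gb_1^\ast & \geq\frac{(n-1)(1+\gb_1^{-1})-(\ga_1^{-1}-1)}{(m-1)(1+\gb_1^{-1})+(\ga_1^{-1}-1)}\,.
  \end{aligned}
\end{equation}

\subsection{Uniform exponents}

For $d=3$ the two uniform exponents are linked by V.~Jarn\'{\i}k's identity \cite{jarnik}. Its counterpart in any dimension, also from \cite{german_transference}, is
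\begin{equation} \label{eq:uniform}
  \ga_1^\ast\geq\frac{n-1}{m-\ga_1}\ \ \text{ if }\ga_1\leq1,\qquad\quad
  \ga_1^\ast\geq\frac{n-\ga_1^{-1}}{m-1}\ \ \text{ if }\ga_1\geq1.
\end{equation}
Further history can be found in the survey \cite{german_survey}.

\section{Main results} \label{sec:results}

The following are Theorems 1--3 of \cite{german}. An expression containing an infinite exponent stands for its limit, and a positive number divided by zero stands for $\infty$.

\begin{theorem} \label{t:chain}
  Let $1\leq p\leq d-2$. Then
  \begin{align*}
    (d-p-1)(1+\gb_{p+1}) & \geq(d-p)(1+\gb_p) && \text{if }p\geq m, \\
    (d-p-1)(1+\gb_p)^{-1} & \geq(d-p)(1+\gb_{p+1})^{-1}-n && \text{if }p\leq m-1,
  \end{align*}
  and the same is true with $\ga$ in place of $\gb$.
\end{theorem}

\begin{theorem} \label{t:mixed}
  Let the lattice of integer solutions of \eqref{eq:system} have rank different from one. If $m=1$, then
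  \[ \gb_2\geq\frac{\gb_1+\ga_1}{1-\ga_1}\,. \]
  If $m\geq2$, then
  \[ \gb_2\geq\frac{\ga_1-1}{2+\gb_1-\ga_1}\quad(\text{provided }\ga_1<\infty)\qquad\text{and}\qquad
     \gb_2\geq\frac{1-\ga_1^{-1}}{\gb_1^{-1}+\ga_1^{-1}}\,. \]
\end{theorem}

\begin{theorem} \label{t:uniform}
  If $m=1$, then
  \[ \ga_2\geq\frac1{1-\ga_1}-\frac{n-2}{n-1}\,. \]
  If $m\geq2$, then
  \[ \ga_2\geq\frac{(n-1)(\ga_1-1)}{d-2+n(1-\ga_1)}\ \ \text{ for }\ga_1\leq1,\qquad
     \ga_2\geq\frac{(m-1)(\ga_1-1)}{d-2+n(\ga_1-1)}\ \ \text{ for }\ga_1\geq1. \]
\end{theorem}

We also reprove the relations $\gb_p=\gb_{d-p}^\ast$ and $\ga_p=\ga_{d-p}^\ast$ of \cite{german}, through which these theorems give \eqref{eq:dyson}--\eqref{eq:uniform}.

The original proofs of Theorems \ref{t:mixed} and \ref{t:uniform} are the only ones for general $m$, $n$ that we know of. They stretch a box until it meets a second lattice point. This defines an auxiliary value of the parameter, at which the first two minima coincide, and gives fractional-linear inequalities involving both values. One then has to show that the auxiliary value tends to infinity. Theorem \ref{t:uniform} further requires a sign analysis in four cases, and a separate argument when \eqref{eq:system} has a nonzero integer solution. Our Lemma \ref{l:boxes} comes from the same geometric picture as \cite[Lemma 1]{german}, but its boxes have explicit sides and are tested directly against Definition \ref{def:classical}. All the steps just listed then become unnecessary. Moreover, we scale only one group of coordinates, as D.~Roy does in \cite{roy}, and this reduces the passage from Definition \ref{def:intermediate} to successive minima to one comparison of norms.

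Several other ingredients are borrowed. The parametric point of view is due to Schmidt and L.~Summerer \cite{schmidt_summerer}. The one-line deduction of Theorem \ref{t:chain} from Minkowski's theorem is that of \cite{german} (see also \cite{german_multi}), and so is the choice of parameter for Theorem \ref{t:mixed}. Bugeaud and Laurent \cite{bugeaud_laurent} already used the uniform exponent to bound a second minimum. Boxes whose sides are given by two different minima occur in the proof by German and N.~Moshchevitin \cite{german_moshchevitin} of another inequality, due to Schmidt and Summerer. Proposition \ref{p:mahler} is a special case of K.~Mahler's theorem on compound bodies \cite{mahler}; we include the short argument that this case needs.

\section{Successive minima} \label{sec:minima}

For $\vec z=(\vec x,\vec y)$ and $Q\geq1$ put
\[ h(\vec z)=|\vec x|,\qquad r(\vec z)=|\Theta\vec x-\vec y|,\qquad G_Q\vec z=\big(\vec x,\,Q(\vec y-\Theta\vec x)\big). \]
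We call $|G_Q\vec z|=\max(h(\vec z),Qr(\vec z))$ the \emph{$Q$-norm} of $\vec z$. Let $\lambda_i=\lambda_i(Q)$ be the least $\lambda$ such that there are $i$ linearly independent integer points of $Q$-norm at most $\lambda$. Clearly, $1\leq\lambda_1\leq\ldots\leq\lambda_d$.

Minkowski's second theorem \cite[Chapter VIII]{cassels} states that, for any norm on $\R^d$, the product of the successive minima of $\Z^d$ and the volume of the unit ball is at most $2^d$. As $\det G_Q=Q^n$, it gives
\begin{equation} \label{eq:minkowski}
  \lambda_1\cdots\lambda_d\leq Q^n.
\end{equation}
Put
\[ S_p(Q)=\frac{\ln(\lambda_1\cdots\lambda_p)}{\ln Q}\quad(Q>1),\qquad
   B_p=\liminf_{Q\to\infty}S_p(Q),\qquad A_p=\limsup_{Q\to\infty}S_p(Q). \]
By \eqref{eq:minkowski} these quantities lie in $[0,n]$, and $S_1(Q)\leq n/d$.

A linear map and the maps it induces on exterior powers will be denoted by the same letter. The constants implied by $\ll$ and $\asymp$ depend only on $\Theta$.

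\begin{proposition} \label{p:mahler}
  The minimum of $|G_Q\vec Z|$ over nonzero $\vec Z\in\wedge^p(\Z^d)$ is $\asymp\lambda_1\cdots\lambda_p$.
\end{proposition}

\begin{proof}
  Take linearly independent $\vec v_1,\ldots,\vec v_d\in\Z^d$ with $|G_Q\vec v_i|=\lambda_i$. The choice $\vec Z=\vec v_1\wedge\ldots\wedge\vec v_p$ gives the upper bound. Conversely, for any nonzero $\vec Z\in\wedge^p(\Z^d)$ there is a wedge product $\vec V$ of $d-p$ of the $\vec v_i$ such that $\vec Z\wedge\vec V\neq\vec 0$. Since $\vec Z\wedge\vec V\in\wedge^d(\Z^d)$, we get
  \[ \lambda_1\cdots\lambda_d\leq\det G_Q\leq|G_Q\vec Z\wedge G_Q\vec V|\ll|G_Q\vec Z|\,\lambda_{p+1}\cdots\lambda_d. \qedhere \]
\end{proof}

\section{Diophantine exponents in terms of successive minima} \label{sec:dictionary}

\begin{proposition} \label{p:dictionary}
  For $1\leq p\leq d-1$,
  \[ B_p=\max(0,p-m)+\frac1{1+\gb_p}\,,\qquad A_p=\max(0,p-m)+\frac1{1+\ga_p}\,. \]
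  Furthermore, $\gb_1=\beta_1$ and $\ga_1=\alpha_1\geq m/n$.
\end{proposition}

\begin{proof}
  Put $j_0=\max(0,p-m)=k_0+p-m$ and write $G_1\vec Z=\sum_IW_I\vec E_I$. Since $G_1\pmb\ell_i=\vec e_i$,
  \[ |\vec L_\sigma\wedge\vec Z|\asymp|\vec E_\sigma\wedge G_1\vec Z|=\max_{I\cap\sigma=\varnothing}|W_I|, \]
  an empty maximum being zero. Let $j(I)$ count the elements of $I$ exceeding $m$. The coordinates of $G_Q\vec Z$ are $Q^{j(I)}W_I$, and the largest $\sigma$ disjoint from $I$ has $m-p+j(I)$ elements. Therefore, for $Q\geq1$,
  \[ \max_\sigma Q^{\#\sigma-k_0}|\vec L_\sigma\wedge\vec Z|\asymp\max_IQ^{j(I)-j_0}|W_I|=Q^{-j_0}|G_Q\vec Z|. \]
  Let $N(Q)$ be the minimum of the left-hand side over nonzero $\vec Z\in\wedge^p(\Z^d)$. By Proposition \ref{p:mahler}, the lower and upper limits of $\ln N(Q)/\ln Q$ are $B_p-j_0$ and $A_p-j_0$. They are nonnegative, because $j(I)\geq j_0$ for all $I$.

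  For $\gamma>-1$, $t>1$ and $Q=t^{1+\gamma}$, the system \eqref{eq:intermediate} is soluble exactly when $N(Q)\leq t$, that is, when
  \[ \frac{\ln N(Q)}{\ln Q}\leq\frac1{1+\gamma}\,. \]
  For $\gamma$ close to $-1$ this holds for all large $Q$, so the values $\gamma\leq-1$ do not affect the suprema, and both formulas follow.

  In the same way, \eqref{eq:classical} is soluble exactly when $S_1(Q)\leq1/(1+\gamma)$. Hence $1/(1+\beta_1)=B_1$ and $1/(1+\alpha_1)=A_1\leq n/d$.
\end{proof}

\section{The transposed matrix} \label{sec:transposed}

The next statement is needed only to pass from Theorems \ref{t:chain}--\ref{t:uniform} to the inequalities of Section \ref{sec:known}.

\begin{proposition} \label{p:duality}
  For $1\leq p\leq d-1$ we have $\gb_p=\gb_{d-p}^\ast$ and $\ga_p=\ga_{d-p}^\ast$.
\end{proposition}

\begin{proof}
  The map $H=Q\tr{(G_Q^{-1})}$ sends $(\vec x,\vec y)$ to $(Q(\vec x+\tr\Theta\vec y),\vec y)$. So it is conjugate to $G_Q^\ast$ by the signed permutation $(\vec x,\vec y)\mapsto(-\vec y,\vec x)$. The Hodge star $\star$ preserves the sup-norm, maps $\wedge^p(\Z^d)$ onto $\wedge^{d-p}(\Z^d)$, and satisfies $\star(G\vec Z)=\det G\cdot\tr{(G^{-1})}(\star\vec Z)$ for every invertible $G$. Thus
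  \[ |G_Q\vec Z|=Q^{n-(d-p)}|H(\star\vec Z)|=Q^{p-m}|H(\star\vec Z)|. \]
  Proposition \ref{p:mahler} now gives $B_p=p-m+B_{d-p}^\ast$ and $A_p=p-m+A_{d-p}^\ast$, and we conclude by applying Proposition \ref{p:dictionary} to $\Theta$ and $\tr\Theta$.
\end{proof}

\section{Main results in terms of successive minima} \label{sec:restated}

From now on we write $a=\ga_1=\alpha_1$.

\begin{theorem} \label{t:main}
  \textup{(i)} For $1\leq p\leq d-2$,
  \[ (d-p)B_{p+1}\leq(d-p-1)B_p+n,\qquad(d-p)A_{p+1}\leq(d-p-1)A_p+n. \]

  \textup{(ii)} If the lattice of integer solutions of \eqref{eq:system} has rank different from one, then
  \[ B_2\leq1+(1-a)B_1\quad(\text{provided }a<\infty),\qquad B_2\leq a^{-1}+(1-a^{-1})B_1. \]

  \textup{(iii)} For every $\Theta$,
  \[ A_2\leq\frac{d-2+n(1-a)}{d-1-a}\ \ \text{ if }a\leq1,\qquad
     A_2\leq\frac{d-2+n(a-1)}{(d-1)a-1}\ \ \text{ if }a\geq1. \]
\end{theorem}

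Theorems \ref{t:chain}--\ref{t:uniform} follow on substituting the formulas of Proposition \ref{p:dictionary}. Part (i) is Theorem \ref{t:chain}. This is immediate for $p\leq m-1$, while for $p\geq m$ the constant terms cancel, as
\[ (d-p)(p+1-m)=(d-p-1)(p-m)+n. \]

If $m\geq2$, then $\gb_2=B_2^{-1}-1$ and $\ga_2=A_2^{-1}-1$. The two bounds in (ii) equal
\[ \frac{2+\gb_1-a}{1+\gb_1}\qquad\text{and}\qquad\frac{\gb_1^{-1}+a^{-1}}{1+\gb_1^{-1}}\,. \]
Inverting the bounds in (ii) and (iii) and subtracting $1$, we obtain Theorems \ref{t:mixed} and \ref{t:uniform}.

If $m=1$ and $a<1$, the first inequalities in (ii) and (iii) become
\[ \frac1{1+\gb_2}\leq\frac{1-a}{1+\gb_1}\,,\qquad\frac1{1+\ga_2}\leq\frac{(n-1)(1-a)}{n-a}\,, \]
which are the required ones. If $m=1$ and $a\geq1$, then (iii) says that $A_2\leq1$. So $\gb_2=\ga_2=\infty$, and both theorems hold.

\begin{remark}
  By (i), the ratio $(n-A_p)/(d-p)$ does not decrease with $p$. By Propositions \ref{p:dictionary} and \ref{p:duality}, its value at $p=d-1$ is $\ga_1^\ast/(1+\ga_1^\ast)$. Hence
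  \[ \frac{\ga_1^\ast}{1+\ga_1^\ast}\geq\frac{n-A_2}{d-2}\,,\qquad\text{and likewise}\qquad
     \frac{\gb_1^\ast}{1+\gb_1^\ast}\geq\frac{n-B_2}{d-2}\geq\frac{n-B_1}{d-1}\,. \]
  The second chain gives \eqref{eq:dyson}. Inserting (ii) and (iii) gives \eqref{eq:mixed} and \eqref{eq:uniform}.
\end{remark}

\section{Proof of Theorem \ref{t:main}} \label{sec:proof}

Fix a real number $\alpha$ with $0<\alpha<a$.

\begin{lemma} \label{l:boxes}
  There is a constant $C=C(\Theta,\alpha)$ such that, for every $Q\geq1$ and every $\vec v\in\Z^d$ of $Q$-norm $\lambda_1(Q)$,
  \[ h(\vec v)^\alpha\,\lambda_2(Q)\leq CQ\qquad\text{and}\qquad\lambda_2(Q)^\alpha\,r(\vec v)\leq C. \]
\end{lemma}

\begin{proof}
  For $X,Y\geq0$ call the box $\cP(X,Y)=\{\vec z\in\R^d\mid h(\vec z)<X,\ r(\vec z)<Y\}$ \emph{free} if it contains no nonzero integer point. Choose $t_0\geq1$ so that \eqref{eq:classical} with $\gamma=\alpha$ is soluble for all $t\geq t_0$. Then every free box satisfies
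  \begin{equation} \label{eq:free}
    X^\alpha Y\leq C,\qquad\text{where }C=t_0^\alpha.
  \end{equation}
  Indeed, the case $X=0$ is trivial. If $0<X\leq t_0$, the point $\vec e_d$ shows that $Y\leq1$. If $X>t_0$, then $Y\leq t^{-\alpha}$ whenever $t_0\leq t<X$, so $Y\leq X^{-\alpha}$.

  A nonzero integer point $\vec z$ of $Q$-norm less than $\lambda_2$ equals $c\vec v$ with $|c|\geq1$, so it has $h(\vec z)\geq h(\vec v)$ and $r(\vec z)\geq r(\vec v)$. All points of the boxes
  \[ \cP\big(h(\vec v),\lambda_2/Q\big)\qquad\text{and}\qquad\cP\big(\lambda_2,r(\vec v)\big) \]
  have $Q$-norm less than $\lambda_2$. Hence both boxes are free, and \eqref{eq:free} applies to them.
\end{proof}

Since $\lambda_1=\max(h(\vec v),Qr(\vec v))$, the lemma shows that for every $Q\geq1$ \emph{at least one} of the inequalities
\begin{equation} \label{eq:key}
  \lambda_1^\alpha\lambda_2\leq CQ,\qquad\lambda_1\lambda_2^\alpha\leq CQ
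\end{equation}
is true, and that \emph{both} are true if $h(\vec v)=Qr(\vec v)$. The first of these facts will give (iii), and the second will give (ii).

\begin{proof}[Proof of \textup{(i)}]
  By \eqref{eq:minkowski} we have $\lambda_1\cdots\lambda_p\lambda_{p+1}^{d-p}\leq Q^n$, which means that
  \[ (d-p)S_{p+1}(Q)\leq(d-p-1)S_p(Q)+n. \]
  Pass to the lower and upper limits.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
  If \eqref{eq:system} has two independent integer solutions, then $\lambda_2$ is bounded, so $B_1=B_2=0$ and (ii) holds. We may therefore assume that $r$ vanishes at no nonzero integer point.

  Let $R\to\infty$ along a sequence on which $s=S_1(R)$ tends to $B_1$. Take $\vec v\in\Z^d$ of $R$-norm $\lambda_1(R)=R^s$, so that
  \[ h(\vec v)\leq R^s,\qquad0<r(\vec v)\leq R^{s-1}\leq R^{-m/d}<1. \]
  The second chain forces $h(\vec v)\geq1$, and thus $Q=h(\vec v)/r(\vec v)$ tends to infinity. By the choice of $\vec v$, no nonzero integer point has both $h$ and $r$ smaller than $\vec v$ has. So $\vec v$ also minimizes the $Q$-norm, and
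  \[ \lambda_1(Q)=h(\vec v)=Qr(\vec v)=h(\vec v)^{1-s}\big(Qr(\vec v)\big)^s\leq Q^s. \]
  Hence $S_1(Q)\leq s$, and as $B_1$ is the lower limit of $S_1$, we get $S_1(Q)\to B_1$. At these values of $Q$ both inequalities \eqref{eq:key} hold, that is,
  \[ S_2(Q)\leq1+(1-\alpha)S_1(Q)+o(1),\qquad S_2(Q)\leq\alpha^{-1}+(1-\alpha^{-1})S_1(Q)+o(1). \]
  Pass to the limit along the sequence, and then let $\alpha\to a$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
  For every $Q\geq1$ the smaller of the two products in \eqref{eq:key} is at most $CQ$, and $\lambda_1\lambda_2^{d-1}\leq Q^n$ by \eqref{eq:minkowski}. If $\alpha\leq1$, the smaller product is $\lambda_1\lambda_2^\alpha$, and so
  \[ (\lambda_1\lambda_2)^{d-1-\alpha}=(\lambda_1\lambda_2^\alpha)^{d-2}\,(\lambda_1\lambda_2^{d-1})^{1-\alpha}\leq C^{d-2}Q^{d-2+n(1-\alpha)}. \]
  If $\alpha\geq1$, it is $\lambda_1^\alpha\lambda_2$, and so
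  \[ (\lambda_1\lambda_2)^{(d-1)\alpha-1}=(\lambda_1^\alpha\lambda_2)^{d-2}\,(\lambda_1\lambda_2^{d-1})^{\alpha-1}\leq C^{d-2}Q^{d-2+n(\alpha-1)}. \]
  Take logarithms, let $Q\to\infty$, and then let $\alpha\to a$. This gives the first bound when $a\leq1$ and the second when $a>1$. At $a=1$ the two bounds coincide.
\end{proof}

\end{document}
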